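\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\co}{co}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Lindenstrauss theorem]{A SHORT PROOF OF THE LINDENSTRAUSS THEOREM FOR POLYNOMIALS AND HOLOMORPHIC FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aron-Berner extension, norm attaining mappings, Baire category}
\subjclass[2020]{Primary: 46G20, 47H60. Secondary: 46B20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carando and Mazzitelli that the mappings with norm attaining Aron-Berner extension are dense among the polynomials of degree at most $k$ from $X$ to $Y$, and among the uniformly continuous holomorphic functions on the ball of $X$. The proof consists of one perturbation, Baire's theorem and an averaging argument. It needs no hypothesis on the Banach spaces $X$ and $Y$, and it shows that these mappings form a residual set. A small variation recovers Falc\'o's recent theorem for homogeneous polynomials.
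\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved that every bounded linear functional on a Banach space is a limit of functionals that attain their norms. Lindenstrauss \cite{L} found that this fails for operators, but that passing to the bidual repairs it: the operators with norm attaining second adjoint are always dense. Zizler \cite{Z} showed that the first adjoint already suffices, and a multilinear version is due to Acosta, Garc\'ia and Maestre \cite{AGM}.

For polynomials and holomorphic functions, one asks the same question about the Aron-Berner extension \cite{AB}. The $2$-homogeneous case was settled by Aron, Garc\'ia and Maestre \cite{ArGM} and, for vector values, by Choi, Lee and Song \cite{CLS}. Carando, Lassalle and Mazzitelli \cite{CLM} treated homogeneous polynomials of any degree on a space $X$ such that $X'$ is separable and has the approximation property. Under the same assumption on $X$, and for $Y$ a dual space or a space with property $(\beta)$, Carando and Mazzitelli \cite{CM} obtained the density asserted in the next two statements. We prove them for all $X$ and $Y$ (the notation is explained in Section~\ref{sec:prelim}).

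\medskip
\textbf{Theorem A.} \emph{For any real or complex Banach spaces $X$, $Y$ and any $k\in\mathbb N$, the polynomials in $\mathcal P_k(X;Y)$ with norm attaining Aron-Berner extension form a residual, and hence dense, subset of $\mathcal P_k(X;Y)$.}

\medskip
\textbf{Theorem B.} \emph{For any complex Banach spaces $X$, $Y$, the functions in $\mathcal A_u(X;Y)$ with norm attaining Aron-Berner extension form a residual, and hence dense, subset of $\mathcal A_u(X;Y)$.}
\medskip

Both are contained in Theorem~\ref{thm:main}, whose proof relies on two elementary lemmas. The argument in \cite{CM} goes through a tensor product predual, the Bishop-Phelps theorem, an integral formula based on approximation by finite type polynomials, and a separate step for property $(\beta)$. None of these is used here.

The work closest to ours is that of Falc\'o \cite{F}, who recently proved the density theorem for \emph{homogeneous} polynomials between arbitrary Banach spaces. He perturbs a polynomial by averaging its compositions with the maps $x\mapsto t\varphi(x)a+(1-t)x$, uses that an almost maximal average has almost maximal terms, and deduces that the resulting polynomial is nearly constant on certain convex hulls. Our proof shares this mechanism, and the perturbation in Lemma~\ref{lem:perturbation} is a finite, affine counterpart of his. It is simpler in three respects.

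First, we perturb only once. In \cite{F} an infinite sequence of perturbations is built, and estimates for compositions of substitutions are carried through all its stages. We isolate instead a property of a single function, \eqref{eq:G} below, which holds on a dense open set; after Baire's theorem, the function stays fixed and the induction is a chain of inclusions. Second, affine substitutions produce convex hulls exactly, and the averaging argument of Davie and Gamelin \cite{DG} passes directly from a convex set to the bidual. This replaces the geometric and polarization estimates of \cite[Lemma~2.4]{F}. No constant depending on the degree survives, so holomorphic functions are handled along with polynomials. Third, vector values need no separate treatment. Category arguments are, of course, familiar in the theory of norm attaining operators; see \cite{Bo,JMR}.

At the end of Section~\ref{sec:main} we obtain the strong version of \cite{CM}, concerning suprema over smaller balls. In Section~\ref{sec:hom}, which is not needed for Theorems A and B, we show that the method also gives Falc\'o's theorem, again with a residual set.

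\section{Definitions and a preliminary result}\label{sec:prelim}

Throughout, $X$ and $Y$ are Banach spaces, $X'$ is the dual of $X$ and $B_X$ is its closed unit ball. We write $[a,x]$ for the segment joining $a$ and $x$, and $\co$ for the convex hull. A set is \emph{residual} if it contains a countable intersection of dense open sets.

The continuous polynomials from $X$ to $Y$ of degree at most $k$ form the space $\mathcal P_k(X;Y)$, and the $N$-homogeneous ones form $\mathcal P(^NX;Y)$. For complex spaces, $\mathcal A_u(X;Y)$ consists of the uniformly continuous functions $B_X\to Y$ that are holomorphic in the open ball. All three are Banach spaces under $\|f\|=\sup_{x\in B_X}\|f(x)\|$, and their elements are uniformly continuous on $B_X$. A function \emph{attains its norm} if this supremum is a maximum.

Write a scalar polynomial as $p(x)=p(0)+\sum_{j=1}^kA_j(x,\dots,x)$, with $A_j$ a continuous symmetric $j$-linear form. Its \emph{Aron-Berner extension} to $X''$ is
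\begin{equation}\label{eq:AB}
\ov p(x'')=p(0)+\sum_{j=1}^k\lim_{\alpha_1}\cdots\lim_{\alpha_j}A_j(x_{\alpha_1},\dots,x_{\alpha_j}),
\end{equation}
where $(x_\alpha)$ is any net in $X$ that converges weak-star to $x''$. For $f\in\mathcal P_k(X;Y)$, the extension $\ov f\colon X''\to Y''$ is given by $\ov f(x'')(y')=\ov{y'\circ f}(x'')$ for $y'\in Y'$.

\subsection*{Extensions and convex sets}

The following lemma is the averaging argument of \cite{DG}, applied to an arbitrary convex subset of the ball.

\begin{lemma}\label{lem:convex}
Let $f\in\mathcal P_k(X;Y)$ and $y'\in Y'$. If $C\subset B_X$ is convex and $x''$ lies in the weak-star closure of $C$ in $X''$, then $\ov f(x'')(y')$ lies in the closure of $y'(f(C))$.
\end{lemma}

\begin{proof}
Let $p=y'\circ f$, with forms $A_j$ as above. For $r\ge k$ and $z_1,\dots,z_r\in C$, put $z=(z_1+\dots+z_r)/r\in C$ and
$$
q(z_1,\dots,z_r)=p(0)+\sum_{j=1}^k\binom rj^{-1}\sum_{i_1<\dots<i_j}A_j(z_{i_1},\dots,z_{i_j}).
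$$
The number $A_j(z,\dots,z)$ is the average of $A_j(z_{i_1},\dots,z_{i_j})$ over all $j$-tuples of indices. By symmetry, the $j$-th term of $q$ is the average over the tuples without repetitions. The proportion of tuples with a repetition is at most $j^2/(2r)$, so the two averages differ by at most $j^2\|A_j\|/r$. Hence every value of $q$ is within $K/r$ of $p(C)$, where $K=\sum_jj^2\|A_j\|$. If $(x_\alpha)\subset C$ converges weak-star to $x''$, then \eqref{eq:AB} gives
$$
\lim_{\alpha_1}\cdots\lim_{\alpha_r}q(x_{\alpha_1},\dots,x_{\alpha_r})=\ov p(x'').
$$
So the distance from $\ov p(x'')$ to $p(C)$ is at most $K/r$, and we let $r\to\infty$.
\end{proof}

With $C=B_X$ and Goldstine's theorem, we recover the equality $\|\ov f\|=\|f\|$ of \cite{DG}.

Now let $f\in\mathcal A_u(X;Y)$. It is a uniform limit on $B_X$ of polynomials $P_n$ (take Taylor polynomials of the dilations $f(\rho\,\cdot)$, with $\rho\nearrow 1$). By the equality just noted, $(\ov{P_n})$ converges uniformly on $B_{X''}$, and the limit depends only on $f$. This limit is the Aron-Berner extension $\ov f$; by the Cauchy inequalities, it agrees on the open ball with the termwise extension of the Taylor series of $f$. Passing to uniform limits, we get the following.

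\begin{remark}\label{rem:Au}
Lemma~\ref{lem:convex} and the equality $\|\ov f\|=\|f\|$ also hold for $f\in\mathcal A_u(X;Y)$.
\end{remark}

\section{A perturbation lemma and the Lindenstrauss type theorems}\label{sec:main}

In this section $E$ is either $\mathcal P_k(X;Y)$ or $\mathcal A_u(X;Y)$. For $g\in E$, $y'\in B_{Y'}$ and $\delta>0$, consider the (possibly empty) set
$$
S(g,y',\delta)=\{x\in B_X:\ \re y'(g(x))\ge\|g\|-\delta\}.
$$
These sets need not be convex, but for most $g$ they have a weaker property that serves the same purpose. Given $\eta>0$, let $G_\eta$ be the set of those $g\in E$ for which there are $a\in B_X$ and $\delta>0$ such that
\begin{equation}\label{eq:G}
[a,x]\subset S(g,y',\eta)\qquad\text{for all } y'\in B_{Y'}\text{ and all } x\in S(g,y',\delta).
\end{equation}
Note that $G_\eta$ grows with $\eta$, and that \eqref{eq:G} remains true if $\delta$ is decreased.

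\begin{lemma}\label{lem:perturbation}
For each $\eta>0$, the interior of $G_\eta$ is dense in $E$.
\end{lemma}

\begin{proof}
Fix $f\in E$ and any $0<\eps<1$ with $4\eps(1+\|f\|)\le\eta$. Choose $m\in\mathbb N$ such that $\|f(u)-f(v)\|\le\eps$ whenever $u,v\in B_X$ and $\|u-v\|\le2/m$. Put $\delta=\eps^2/(4m)$ and take $a\in B_X$ with $\|f(a)\|\ge\|f\|-\delta$. The affine maps
$$
T_tx=ta+(1-t)x\qquad(0\le t\le1)
$$
fix $a$ and send $B_X$ into itself. Also $f\circ T_t\in E$ (for $\mathcal A_u$, note that $T_t$ sends the open ball into itself if $t<1$, while $T_1$ is constant). Thus
$$
h=(1-\eps)f+\frac\eps m\sum_{j=1}^mf\circ T_{j/m}
$$
belongs to $E$, and satisfies $h(a)=f(a)$ and $\|h-f\|\le2\eps\|f\|$. As $\eps$ can be arbitrarily small, it is enough to check \eqref{eq:G} for every $g\in E$ with $\|g-h\|\le\delta$.

For such $g$ we have $\|g\|\ge\|h(a)\|-\delta\ge\|f\|-2\delta$. Let $y'\in B_{Y'}$ and $x\in S(g,y',\delta)$. For each $1\le j\le m$, bounding all the other terms of $h$ by means of $\|f\|$, we get
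\begin{equation}\label{eq:one}
\|f\|-4\delta\le\|g\|-2\delta\le\re y'(h(x))\le\Big(1-\frac\eps m\Big)\|f\|+\frac\eps m\re y'(f(T_{j/m}x)).
\end{equation}
Since $4\delta m/\eps=\eps$, this gives $\re y'(f(T_{j/m}x))\ge\|f\|-\eps$. Each point $T_tx$ is within $2/m$ of some $T_{j/m}x$, so $\re y'(f(T_tx))\ge\|f\|-2\eps$, and therefore
\begin{equation}\label{eq:two}
\re y'(g(T_tx))\ge\|g\|-2\eps-2\|f-g\|\qquad(0\le t\le1).
\end{equation}
Finally, $\|f-g\|\le2\eps\|f\|+\eps$, whence $2\eps+2\|f-g\|\le\eta$. This proves \eqref{eq:G}.
\end{proof}

We can now prove Theorems A and B.

\begin{theorem}\label{thm:main}
For every $f$ in a residual subset of $E$, there are $x''\in B_{X''}$ and $y'\in B_{Y'}$ such that $\ov f(x'')(y')=\|\ov f\|$. In particular, $\ov f$ attains its norm at $x''$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perturbation}, the set $\bigcap_{\eta>0}G_\eta=\bigcap_nG_{1/n}$ is residual, and so it is dense by Baire's theorem. Fix $f$ in this set. Starting from $\delta_1=1$ and using that $f\in G_{\delta_n}$, choose successively $a_n\in B_X$ and $0<\delta_{n+1}\le\delta_n/2$ such that
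\begin{equation}\label{eq:chain}
[a_n,x]\subset S(f,y',\delta_n)\qquad\text{for all }y'\in B_{Y'}\text{ and all }x\in S(f,y',\delta_{n+1}).
\end{equation}
For each $m$, the Hahn-Banach theorem provides $y_m'\in B_{Y'}$ with $S(f,y'_m,\delta_{m+1})\ne\emptyset$. By \eqref{eq:chain}, $a_m\in S(f,y'_m,\delta_m)$. For $n<m$, the set $\co\{a_n,\dots,a_m\}$ is the union of the segments $[a_n,x]$ with $x\in\co\{a_{n+1},\dots,a_m\}$. So \eqref{eq:chain} and downward induction on $n$ give
$$
\co\{a_n,\dots,a_m\}\subset S(f,y'_m,\delta_n)\qquad(n\le m).
$$

Let $x''\in B_{X''}$ and $y'\in B_{Y'}$ be weak-star cluster points of $(a_m)$ and $(y'_m)$, and put $C_n=\co\{a_m:m\ge n\}$. Each $x\in C_n$ belongs to $S(f,y'_m,\delta_n)$ for all large $m$, and hence to $S(f,y',\delta_n)$. Since $x''$ lies in the weak-star closure of $C_n$, Lemma~\ref{lem:convex} and Remark~\ref{rem:Au} yield
$$
\re\ov f(x'')(y')\ge\|f\|-\delta_n\qquad\text{for every }n.
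$$
As $\delta_n\to0$ and $|\ov f(x'')(y')|\le\|\ov f\|=\|f\|$, the theorem follows.
\end{proof}

Since polynomials are dense in $\mathcal A_u(X;Y)$, Theorem A also gives the following refinement, which appears in \cite{CM} under additional hypotheses.

\begin{corollary}
Every function in $\mathcal A_u(X;Y)$ is a uniform limit on $B_X$ of polynomials with norm attaining Aron-Berner extensions.
\end{corollary}

\subsection*{The strong version}

Following \cite{AAGM,CM}, for $0<s\le1$ write $\|f\|_s=\sup_{x\in sB_X}\|f(x)\|$, and define $\|\ov f\|_s$ in the same way on $sB_{X''}$. Lemma~\ref{lem:convex} and Remark~\ref{rem:Au}, with $C=sB_X$, show that $\|\ov f\|_s=\|f\|_s$. In the next statement, $E$ keeps the topology of the norm $\|\cdot\|$.

\begin{theorem}
Let $0<s\le1$. For every $f$ in a residual subset of $E$, there is $x''\in sB_{X''}$ with $\|\ov f(x'')\|=\|\ov f\|_s$. Consequently, the polynomials with this property are $\|\cdot\|$-dense in $\mathcal A_u(X;Y)$.
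\end{theorem}

\begin{proof}
Redefine $S(g,y',\delta)$ as $\{x\in sB_X:\re y'(g(x))\ge\|g\|_s-\delta\}$, and require $a\in sB_X$ in the definition of $G_\eta$. In the proof of Lemma~\ref{lem:perturbation}, keep $\eps$, $m$ and $\delta$, and take $a\in sB_X$ with $\|f(a)\|\ge\|f\|_s-\delta$. The maps $T_t$ still send $B_X$ into itself, so the bounds for $\|h-f\|$ and $\|f-g\|$ are unchanged. They also send $sB_X$ into itself, so \eqref{eq:one} and \eqref{eq:two} hold with $\|f\|_s$ and $\|g\|_s$ in place of $\|f\|$ and $\|g\|$. Thus the lemma remains true. The proof of Theorem~\ref{thm:main} now gives points $a_n\in sB_X$, and hence $x''\in sB_{X''}$ and $y'\in B_{Y'}$ with $\re\ov f(x'')(y')\ge\|f\|_s$. The last assertion follows from the cases $E=\mathcal P_k(X;Y)$ and the density of the polynomials.
\end{proof}

\section{The homogeneous case}\label{sec:hom}

Affine substitutions do not preserve homogeneity. For $\mathcal P(^NX;Y)$ we therefore use the linear substitutions of \cite{F}. The scalar factors they introduce are controlled by the parallelogram law, as in \cite[Lemma~2.4]{F}. The density part of the following result is due to Falc\'o \cite{F} and, for $N=1$, goes back to \cite{L,Z}.

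\begin{theorem}
Let $N\ge1$. The conclusion of Theorem~\ref{thm:main} holds for $E=\mathcal P(^NX;Y)$. In particular, the polynomials with norm attaining Aron-Berner extension are dense in $\mathcal P(^NX;Y)$.
\end{theorem}

\begin{proof}
We may suppose $X\neq\{0\}$. In the proof of Lemma~\ref{lem:perturbation}, homogeneity allows us to take $\|a\|=1$. Choose $\varphi\in B_{X'}$ with $\varphi(a)=1$, and use $T_tx=t\varphi(x)a+(1-t)x$. These maps fix $a$, send $B_X$ into itself, and satisfy $f\circ T_t\in E$ and $\|T_tx-T_{t'}x\|\le2|t-t'|$ for $x\in B_X$. Nothing else was used to reach \eqref{eq:two}. Hence every $P$ in a residual subset of $E$ has the following property: for each $\eta>0$ there are $a\in B_X$, $\varphi\in B_{X'}$ and $\delta>0$ such that
\begin{equation}\label{eq:hom}
t\varphi(x)a+(1-t)x\in S(P,y',\eta)\qquad\big(y'\in B_{Y'},\ x\in S(P,y',\delta),\ 0\le t\le1\big).
\end{equation}
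Fix such a $P$. We may assume $\|P\|=1$. Let $L$ be a Lipschitz constant for $P$ on $B_X$.

Given $\rho>0$, take $0<\eta<1$ with $\eta+L\sqrt{8\eta}\le\rho$, and $a$, $\varphi$, $\delta$ as in \eqref{eq:hom}. We claim that for each $y'\in B_{Y'}$ and each nonempty convex set $C\subset S(P,y',\delta)$ there is a scalar $\lambda$, $|\lambda|\le1$, with
\begin{equation}\label{eq:homchain}
\co(\{\lambda a\}\cup C)\subset S(P,y',\rho).
\end{equation}
Indeed, $t=1$ in \eqref{eq:hom} gives $|\varphi(x)|\ge|\varphi(x)|^N\ge1-\eta$ on $C$. Fix $x_0\in C$ and let $\lambda=\varphi(x_0)$. For $x\in C$ we have $(x+x_0)/2\in C$, so
$$
|\varphi(x)-\lambda|^2\le4-|\varphi(x)+\lambda|^2\le4-4(1-\eta)^2\le8\eta.
$$
Thus $t\lambda a+(1-t)x$ is within $\sqrt{8\eta}$ of the point in \eqref{eq:hom}, which proves the claim.

Now choose $a_n$, $\delta_n$ and $y'_m$ as in the proof of Theorem~\ref{thm:main}, with \eqref{eq:homchain} in place of \eqref{eq:chain}. For each $m$, the downward induction, started from one point of $S(P,y_m',\delta_{m+1})$, gives scalars $\lambda_{m,m},\dots,\lambda_{1,m}$ of modulus at most one such that
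$$
\co\{\lambda_{n,m}a_n,\dots,\lambda_{m,m}a_m\}\subset S(P,y'_m,\delta_n)\qquad(n\le m).
$$
Along a fixed free ultrafilter on $\mathbb N$, let $\lambda_n=\lim_m\lambda_{n,m}$ and let $y'$ be the weak-star limit of $(y_m')$. Since $P$ is norm continuous, $\co\{\lambda_ia_i:i\ge n\}\subset S(P,y',\delta_n)$ for every $n$. If $x''$ is a weak-star cluster point of $(\lambda_ia_i)$, Lemma~\ref{lem:convex} gives $\re\ov P(x'')(y')\ge1-\delta_n$ for every $n$. Hence $\ov P(x'')(y')=1=\|\ov P\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGM} M. D. Acosta, J. Alaminos, D. Garc\'ia and M. Maestre, \emph{On holomorphic functions attaining their norms}, J. Math. Anal. Appl. 297 (2004), 625--644.

\bibitem{AGM} M. D. Acosta, D. Garc\'ia and M. Maestre, \emph{A multilinear Lindenstrauss theorem}, J. Funct. Anal. 235 (2006), 122--136.

\bibitem{AB} R. M. Aron and P. D. Berner, \emph{A Hahn-Banach extension theorem for analytic mappings}, Bull. Soc. Math. France 106 (1978), 3--24.

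\bibitem{ArGM} R. M. Aron, D. Garc\'ia and M. Maestre, \emph{On norm attaining polynomials}, Publ. Res. Inst. Math. Sci. 39 (2003), 165--172.

\bibitem{BP} E. Bishop and R. R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. 67 (1961), 97--98.

\bibitem{Bo} J. Bourgain, \emph{On dentability and the Bishop-Phelps property}, Israel J. Math. 28 (1977), 265--271.

\bibitem{CLM} D. Carando, S. Lassalle and M. Mazzitelli, \emph{On the polynomial Lindenstrauss theorem}, J. Funct. Anal. 263 (2012), 1809--1824.

\bibitem{CM} D. Carando and M. Mazzitelli, \emph{Bounded holomorphic functions attaining their norms in the bidual}, Publ. Res. Inst. Math. Sci. 51 (2015), 489--512; arXiv:1403.6431.

\bibitem{CLS} Y. S. Choi, H. J. Lee and H. G. Song, \emph{Bishop's theorem and differentiability of a subspace of $C_b(K)$}, Israel J. Math. 180 (2010), 93--118.

\bibitem{DG} A. M. Davie and T. W. Gamelin, \emph{A theorem on polynomial-star approximation}, Proc. Amer. Math. Soc. 106 (1989), 351--356.

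\bibitem{F} J. Falc\'o, \emph{Density of polynomials whose Aron--Berner extensions attain their norms}, preprint (2026), arXiv:2610.18117.

\bibitem{JMR} M. Jung, M. Mart\'in and A. Rueda Zoca, \emph{Residuality in the set of norm attaining operators between Banach spaces}, J. Funct. Anal. 284 (2023), 109746.

\bibitem{L} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. 1 (1963), 139--148.

\bibitem{Z} V. Zizler, \emph{On some extremal problems in Banach spaces}, Math. Scand. 32 (1973), 214--224.

\end{thebibliography}

\end{document}
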